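\documentclass[reqno,11pt]{article}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\H}{{\sf H}}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\LIP}{{\sf LIP}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Compactness of the curvature of infinite-dimensional $\RCD(K,\infty)$ manifolds, and Gaussian-type isoperimetry for $K=0$}
\author{Claude}
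\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Riemannian Hilbert manifold can carry a fully supported $\RCD(K,\infty)$ measure only if all its Jacobi operators $R(\cdot,v)v$ are compact. On the Hilbert sphere and on the infinite-dimensional hyperbolic space, every $\RCD(K,\infty)$ measure has finite-dimensional support. The counterpart in dimension $n$ is a Gaussian isoperimetric inequality for $K=0$, with a constant of the optimal order $n^{1/4}$.
\end{abstract}

\section{Introduction}
The aim of this paper is to find out which infinite-dimensional geometries are compatible with a lower Ricci curvature bound. For $K>0$, Ambrosio and Mondino \cite{AM} extended to $\RCD(K,\infty)$ spaces the Gaussian isoperimetric inequality of Bakry and Ledoux \cite{BL}. Such dimension-free results raise the question of which infinite-dimensional spaces admit a reference measure to which they apply. In finite dimension there is no local obstruction: a small ball of any manifold satisfies $\RCD(K,\infty)$ once it is given a sufficiently convex weight. We show in Theorem \ref{thm:main} that on a Hilbert manifold there is one: \emph{the Jacobi operator $R(\cdot,v)v$ has to be compact}. No sign is imposed on the curvature or on $K$, and no regularity is assumed of the measure. Thus a one-sided bound on the weighted Ricci curvature forces the sectional curvatures, of either sign, to tend to zero along every orthonormal sequence orthogonal to $v$.

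The proof compares two descriptions of one Hessian. We construct a Kantorovich potential for the cost $\sfd$ which lies in the domain of the Laplacian. By the self-improvement of the Bakry-\'Emery condition, due to Savar\'e \cite{Sav} and Gigli \cite{Gig}, its weak Hessian is a Hilbert-Schmidt operator. On the other hand, we show that its values at the two ends of a transport segment are linked by the Jacobi equation. The main difficulties are that smooth functions need not have a Laplacian, and that we do not know whether the intermediate points of the segments are seen by the measure. We borrow the regularity argument for variational inequalities from Brezis and Stampacchia \cite{BS}, the Lipschitz estimate for the direction of transport rays from \cite{CFM}, and the idea of reading Hessian bounds off weighted Bochner inequalities from \cite{Ket,Han}.

In dimension $n$ the obstruction appears as concentration of measure. By Theorem \ref{thm:iso}, on an Einstein manifold with $\Ric=\pm(n-1)g$, every weight with nonnegative Bakry-\'Emery curvature satisfies the inequality of \cite{BL,AM} as if $K$ were of order $\sqrt n$, and this order is optimal. This is a short application of Klartag's needle decomposition \cite{Kla}.

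Hilbert-Schmidt conditions are familiar as \emph{sufficient} conditions for Ricci bounds on infinite-dimensional groups \cite{DL,DG}, and they appear in the regularity theory of optimal maps on Wiener space \cite{BK}. In the negative direction, Gordina \cite{Gor} found Hilbert-Schmidt groups whose Ricci curvature is $-\infty$, and Chodosh \cite{Cho} showed that the entropic measure over an interval has no lower Ricci bound. Those results concern a given trace or a given measure, while ours excludes all measures at once. For recent work on the extent of the analogy with Gaussian space, see \cite{Ary,DM,LWWXZ}. Two limits of our result should be stated. The condition is necessary, and we do not claim that it is sufficient. Moreover, we use a smooth ambient metric, and we prove nothing about the curvature of an arbitrary $\RCD(K,\infty)$ space.

\section{Preliminaries}
Metric measure spaces $(X,\sfd,\mm)$ are complete and separable, with $\mm(X)=1$ and $\supp\mm=X$.

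\subsection{Calculus in $\RCD(K,\infty)$-spaces}\label{ss:rcd}
We follow the notation of \cite{AM}: $\V$ is the domain of the Cheeger energy, $\Gamma$ the carr\'e du champ, $\Delta$ the Laplacian and $\H_t$ the heat flow. Let $(X,\sfd,\mm)$ be an $\RCD(K,\infty)$-space. It is a length space, and the condition passes to closed convex subsets of positive measure with negligible boundary \cite[Section 6]{AGS}. If $X$ is bounded, the following facts hold, see \cite{AGS}.
\begin{enumerate}[(i)]
\item $\V$ is a Hilbert space in which $\LIP(X)$ is dense. For $t>0$, $\H_t$ maps $L^\infty$ into
\[
\cD:={\rm D}(\Delta)\cap\LIP(X),
\]
so $\cD$ is dense too. It multiplies Lipschitz constants by at most $e^{-Kt}$.
\item Two probability measures with bounded densities are joined by a probability measure $\eta$ on constant speed geodesics $\gamma:[0,1]\to X$, such that the law of $\gamma_t$ is at most $C\mm$ for all $t$ (see also \cite{Raj}). For $f\in\LIP(X)$ and $\eta$-a.e.\ $\gamma$,
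\begin{equation}\label{eq:wug}
|f(\gamma_t)-f(\gamma_0)|\le\sfd(\gamma_0,\gamma_1)\int_0^t\sqrt{\Gamma(f)}(\gamma_s)\,\d s .
\end{equation}
\item If $f\in\LIP(X)$ is $\kappa$-convex along geodesics, then $e^{-f}\mm$, once normalized, satisfies $\RCD(K+\kappa,\infty)$, with the same $\Gamma$.
\end{enumerate}
By \cite[Section 3.3]{Gig}, every $u\in{\rm D}(\Delta)$ has a symmetric weak Hessian, with
\begin{equation}\label{eq:HS}
\int_X|\Hess u|_{\rm HS}^2\,\d\mm\le\int_X\big((\Delta u)^2-K\Gamma(u)\big)\,\d\mm ,
\end{equation}
and for $u,w\in\cD$ one has $\Gamma(u,w)\in\V$ and
\begin{equation}\label{eq:leib}
\d\Gamma(u,w)=\Hess u(\nabla w,\cdot)+\Hess w(\nabla u,\cdot).
\end{equation}
Set $\dv(\psi\nabla u):=\Gamma(\psi,u)+\psi\Delta u$. For $u\in\cD$ and nonnegative $\psi\in\LIP(X)$, Bochner's inequality reads
\begin{equation}\label{eq:boch}
\int_X\Big(-\tfrac12\Gamma(\psi,\Gamma(u))+\Delta u\,\dv(\psi\nabla u)\Big)\d\mm\ge K\int_X\psi\,\Gamma(u)\,\d\mm .
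\end{equation}
It is proved in \cite{Sav} when $\Delta u\in\V$. The general case follows by applying it to $\H_tu$, since $\Gamma(\H_tu)\to\Gamma(u)$ weakly in $\V$ by \eqref{eq:HS} and \eqref{eq:leib}.

\subsection{Hilbert manifolds}\label{ss:hilb}
A Hilbert manifold $(M,g)$ is a connected smooth manifold modelled on a separable Hilbert space, with a smooth metric which induces the topology of the tangent spaces. We denote by $\sfd$ its distance, by $\nabla^2$ the Riemannian Hessian, and by
\[
R_v:=R(\cdot,v)v
\]
the Jacobi operator of a tangent vector $v$. Jacobi fields solve $J''+R_{\dot\gamma}J=0$, where primes are covariant derivatives.

Fix $p\in M$, and use normal coordinates to identify a neighbourhood of $p$ with a ball of $\cH:=T_pM$, whose norm is $|\cdot|$. The derivatives of a smooth map are locally bounded. Hence, by \cite[Chapter 1]{Kli}, for $r_0$ small the following holds on $B_{10r_0}(p)$.
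\begin{itemize}
\item $\frac12|\cdot|\le|\cdot|_g\le2|\cdot|$, and any two points $x,y$ are joined by a unique minimizing geodesic, with initial velocity $\log_xy$.
\item $\nabla^2\sfd^2(x,\cdot)\ge g$ for every $x$.
\item The maps $g$, $R$, $\exp$ and $\log$ have bounded derivatives up to order three. So does the geodesic flow $G_t(x,w)$, for $|x|\le r_0$, $|w|\le3$ and $|t|\le3r_0$.
\end{itemize}

Let $Y\subset M$ be closed and suppose that $(Y,\sfd)$ is a length space. Then $Y\cap\overline B_r(p)$ is convex for $r\le r_0$. Indeed, by the uniform convexity of $\sfd^2(x,\cdot)+\sfd^2(y,\cdot)$, approximate midpoints of $x$ and $y$ converge to the midpoint.

\begin{definition}
For $x\in Y$, let $T_xY$ be the cone of the $v\in T_xM$ such that $\exp_x(tv)\in Y$ for all small $t>0$. We say that $Y$ is \emph{full} if $T_xY$ spans a dense subspace of $T_xM$ for every $x\in Y$.
\end{definition}

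The basic example is $Y=M$. A full set may also be compact, as the Hilbert cube shows.

\section{Compactness of the Jacobi operators, $K\in\R$}
This section is devoted to the following theorem.

\begin{theorem}[Compactness of the curvature]\label{thm:main}
Let $(M,g)$ be a Hilbert manifold and let $Y\subset M$ be closed and full. Suppose that $(Y,\sfd,\mm)$ is an $\RCD(K,\infty)$-space for some $K\in\R$ and some probability measure $\mm$ with support $Y$. Then $R_v$ is a compact operator for all $p\in Y$ and $v\in T_pY$.

If moreover $\nabla R=0$, then each such $v$ is a limit in $TM$ of vectors whose Jacobi operators are Hilbert-Schmidt.
\end{theorem}

Fix $p\in Y$ and a small $r\le r_0$ such that $\mm(\{\sfd(p,\cdot)=r\})=0$. Put $X:=Y\cap\overline B_r(p)$, and replace $\mm$ by the normalized restriction of $e^{-|K|\sfd^2(p,\cdot)}\mm$ to $X$. By Section \ref{ss:rcd}, $(X,\sfd,\mm)$ is an $\RCD(0,\infty)$-space. For every $x\in X$, the set $\log_xX$ spans a dense subspace of $T_xM$. We work on $X\subset\cH$ until the end of the section. The letter $C$ denotes constants which depend only on the bounds of Section \ref{ss:hilb}.

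The first two lemmas compare the weak calculus of $(X,\sfd,\mm)$ with the calculus of $g$. A function is \emph{cylindrical} if it is a smooth function of finitely many coordinates of $\cH$.

\begin{lemma}\label{lem:first}
The differential of cylindrical functions extends to a continuous linear map $\d$ from $\V$ to the $L^2(\mm)$-sections of $T^*M$, and $\Gamma(w)=|\d w|_g^2$ a.e.\ for all $w\in\V$.

Moreover, if $u$ is $1$-Lipschitz on $X$, then a.e.\ $x$ has the following property: if $y\in X\setminus\{x\}$ and $u(y)-u(x)=\pm\sfd(x,y)$, then $\nabla u(x)=\pm\log_xy/\sfd(x,y)$.
\end{lemma}

\begin{proof}
Let $(B_j)$ be a countable base of balls of $X$. Let $\eta_j$ be a plan as in (ii) from $\mm$ to the normalized restriction of $\mm$ to $B_j$. We use two properties of these plans.

First, suppose that a set of geodesics has full $\eta_j$-measure for all $j$. Then, by disintegration, for a.e.\ $x$ the initial velocities of its members starting at $x$ are dense in $\log_xX$. Second, $F(\gamma_s)\to F(\gamma_0)$ in $L^1(\eta_j)$ as $s\downarrow0$, for every $F\in L^1(\mm)$. This is clear for bounded continuous $F$, and it extends to $L^1$ by the bound on the densities.

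For linear functionals $\xi$ on $\cH$, the formula $Q_x(\xi):=\Gamma(\xi)(x)$ defines for a.e.\ $x$ a quadratic form with $0\le Q_x\le|\cdot|_g^2$. Divide \eqref{eq:wug} by $t$ and let $t\downarrow0$, for $f$ in a countable dense set of functionals. For a.e.\ $x$ we obtain
\[
\xi(w)^2\le Q_x(\xi)\,|w|_g^2\qquad\text{for all $\xi$ and all $w\in\log_xX$.}
\]
So the nonnegative form $|\cdot|_g^2-Q_x$ vanishes at $\xi=g(w,\cdot)$. Its null set is a closed subspace, and hence the form is zero. By the chain rule, $\Gamma(f)=|\d f|_g^2$ for cylindrical $f$.

Every Lipschitz function is a pointwise limit of cylindrical functions with bounded Lipschitz constants: extend it to $\cH$, compose with finite-rank projections and mollify. The convergence is then weak in $\V$. Thus cylindrical functions are dense in $\V$, and the first claim follows.

By this density and \eqref{eq:wug}, $(u(\gamma_t)-u(\gamma_0))/t\to\d u(\dot\gamma_0)$ in $L^1(\eta_j)$, and hence $\eta_j$-a.e.\ along a sequence. Suppose that $u(y)-u(x)=\sfd(x,y)$, and put $e:=\log_xy/\sfd(x,y)$. We have $u\ge u(y)-\sfd(\cdot,y)$, with equality at $x$. If $x$ is outside a null set independent of $y$, this gives $\d u(w)\ge g(e,w)$ for a dense set of $w\in\log_xX$. Therefore $\d u(e)\ge1$. Since $|\d u|_g\le1$, we get $\nabla u(x)=e$. For the other sign, consider $-u$.
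\end{proof}

The lemma identifies the cotangent module of \cite{Gig} with the $L^2$-sections of $T^*M$. In particular, for $u\in\cD$ and a.e.\ $x$, $\Hess u(x)$ is a symmetric Hilbert-Schmidt operator on $T_xM$. The differential is local: $\d w=\d\tilde w$ a.e.\ on $\{w=\tilde w\}$.

Call a bounded map $Z$ from $X$ to a separable Hilbert space \emph{admissible} if there is $b\in L^2(\mm)$ such that $\langle\xi,Z\rangle\in\V$ and $|\d\langle\xi,Z\rangle|_g\le b|\xi|$ for all $\xi$. Then $\d Z(x)$ is a bounded operator for a.e.\ $x$. Let $F$ be a $C^1$ map with bounded derivative on a product of centred balls which contains the range of $Z$. Then $F\circ Z$ is admissible, and
\begin{equation}\label{eq:chain}
\d(F\circ Z)=DF(Z)\,\d Z .
\end{equation}
To see this, take $F$ scalar, apply the usual chain rule to finite-rank projections of $Z$, and use dominated convergence.

\begin{lemma}\label{lem:second}
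Let $u\in\cD$. Then $V:=\nabla u:X\to\cH$ is admissible. Its covariant derivative, that is, $\d V$ plus the Christoffel term, equals $\Hess u$ a.e.
\end{lemma}

\begin{proof}
\textbf{Step 1}. Convexity bounds the distributional Hessian.

For $f\in\V$, $u,w\in\cD$ and $\varphi\in\LIP(X)$, set
\[
A_f(u,w;\varphi):=-\int_X\Big(\Gamma(f,u)\dv(\varphi\nabla w)+\varphi\Hess u(\nabla f,\nabla w)\Big)\d\mm .
\]
If $f\in\cD$, this equals $\int\varphi\Hess f(\nabla u,\nabla w)\,\d\mm$ by \eqref{eq:leib}. By density, $A_f$ is symmetric in $u,w$ for all $f\in\V$.

Let $f$ be Lipschitz and $\kappa$-convex, let $\varphi\ge0$ and let $\lambda>0$. The measure $e^{-\lambda f}\mm$ satisfies $\RCD(\lambda\kappa,\infty)$, and the corresponding Laplacian of $u$ is $\Delta u-\lambda\Gamma(f,u)$. Inequality \eqref{eq:boch} for this measure, with $\psi=\varphi e^{\lambda f}$, becomes
\[
\int_X\Big(-\tfrac12\Gamma(\varphi,\Gamma(u))-\tfrac\lambda2\varphi\,\Gamma(f,\Gamma(u))
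+\big(\Delta u-\lambda\Gamma(f,u)\big)\dv(\varphi\nabla u)\Big)\d\mm\ge\lambda\kappa\int_X\varphi\,\Gamma(u)\,\d\mm .
\]
Divide by $\lambda$ and let $\lambda\to\infty$. We get
\begin{equation}\label{eq:conv}
A_f(u,u;\varphi)\ge\kappa\int_X\varphi\,\Gamma(u)\,\d\mm .
\end{equation}

\textbf{Step 2}. Sobolev regularity of $\Gamma(f,u)$.

Let $f$ be smooth and Lipschitz, with $\|\nabla^2f\|\le\Lambda$ on $X$. Apply \eqref{eq:conv} to $\pm f$ and polarize. This gives $A_f(u,w;\varphi)=\int\varphi\,a(u,w)\,\d\mm$, where $|a(u,w)|\le\Lambda|\nabla u|_g|\nabla w|_g$.

Put $F:=\Gamma(f,u)\in L^\infty$. Taking $\varphi=1$, we find a constant $c$ such that $|\int F\Delta w\,\d\mm|\le c\|\nabla w\|_{L^2}$ for all $w\in\cD$. The choice $w=\H_{2t}F$ gives $\|\nabla\H_tF\|_{L^2}\le c$, so $F\in\V$. Integrating by parts in $A_f$, we obtain
\[
\Gamma(F,w)-\Hess u(\nabla f,\nabla w)=a(u,w).
\]
The gradients of a suitable countable subset of $\cD$ are dense in $T_xM$ for a.e.\ $x$. Hence
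\begin{equation}\label{eq:err}
\big|\d\Gamma(f,u)-\Hess u(\nabla f,\cdot)\big|_g\le\Lambda|\nabla u|_g\qquad\text{a.e.}
\end{equation}
Applied to linear functionals, this shows that $V$ is admissible.

The estimate can be localized. If $f$ and $-f$ both agree on a ball $B$ with $(-\varepsilon)$-convex Lipschitz functions on $X$, we may use \eqref{eq:conv} with $\varphi$ supported in $B$. Then \eqref{eq:err} holds on $B$ with $\varepsilon$ in place of $\Lambda$.

\textbf{Step 3}. Identification.

Let $x_0\in X$, let $\xi\in T_{x_0}M$ be a unit vector, and put $f:=g(\xi,\log_{x_0}\cdot)$. Then $\|\nabla^2f\|\le C\sfd(x_0,\cdot)$. Given $\delta>0$, choose a smooth convex nondecreasing $\chi$ which vanishes on $[0,\delta^2]$ and has a large derivative on $[4\delta^2,\infty)$. The functions $\pm f+\chi(\sfd^2(x_0,\cdot))$ are $(-C\delta)$-convex on $X$. So \eqref{eq:err} holds on $B_\delta(x_0)$ with $\Lambda=C\delta$.

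Let $U$ be the covariant derivative of $V$. By \eqref{eq:chain},
\[
\d\Gamma(f,u)=\nabla^2f(V,\cdot)+\d f(U\,\cdot).
\]
Let $\xi$ run over a countable dense set of unit vectors. Since $D\log_{x_0}$ has bounded inverse, we get $\|U-\Hess u\|\le C\delta|\nabla u|_g$ a.e.\ on $B_\delta(x_0)$. Countably many such balls cover $X$, and $\delta$ is arbitrary.
\end{proof}

Next we construct a Kantorovich potential to which Lemma \ref{lem:second} applies. For $x\ne y$, let $\gamma_{xy}:[0,\sfd(x,y)]\to X$ be the unit speed geodesic from $x$ to $y$.

\begin{lemma}\label{lem:pot}
Let $v\in T_pY$ be a unit vector, and let $r$ be small enough. There are a $1$-Lipschitz function $u\in\cD$, numbers $c\in\R$ and $\delta>0$, and a nonzero finite measure $\pi$ on $X\times X$ whose marginals are absolutely continuous, such that for $\pi$-a.e.\ $(x,y)$
\begin{equation}\label{eq:rays}
u(y)-u(x)=\sfd(x,y),\qquad u(x)+\delta\le c\le u(y)-\delta,\qquad|\dot\gamma_{xy}(0)-v|\le C\sqrt r .
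\end{equation}
\end{lemma}

\begin{proof}
Let $h_0$ and $h_1$ be the uniform probability densities on the balls of $X$ of radius $r^2$ centred at $p$ and at $\exp_p(rv/2)$. Put $h:=h_1-h_0$. The $1$-Lipschitz functions with mean zero form a bounded closed convex subset of $\V$. Let $u$ minimize $\int(\frac{r^2}2\Gamma(u)-hu)\,\d\mm$ on this set. Then
\begin{equation}\label{eq:vi}
r^2\int_X\Gamma(u,u-w)\,\d\mm\le\int_Xh\,(u-w)\,\d\mm\qquad\text{for every $1$-Lipschitz $w$.}
\end{equation}
Since $X$ is an $\RCD(0,\infty)$-space, we may take $w=\H_tu$. By the spectral theorem,
\[
\int_X\Gamma(u,u-\H_tu)\,\d\mm\ge t^{-1}\|u-\H_tu\|_{L^2}^2 .
\]
Hence $t^{-1}\|u-\H_tu\|_{L^2}\le r^{-2}\|h\|_{L^2}$ for all $t>0$, and so $u\in{\rm D}(\Delta)$.

Put $k:=h+r^2\Delta u$, which has mean zero. Now \eqref{eq:vi} says that $u$ maximizes $\int kw\,\d\mm$ among $1$-Lipschitz functions $w$. Let $\pi$ be an optimal plan from $k^-\mm$ to $k^+\mm$ for the cost $\sfd$. Kantorovich duality gives the first condition in \eqref{eq:rays}.

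The function $f(x):=\langle v,x\rangle/(1+Cr)$ is $1$-Lipschitz on $X$, and $|\int(k-h)w\,\d\mm|\le r^2$ for every $1$-Lipschitz $w$. Therefore
\[
\int\big(f(y)-f(x)\big)\,\d\pi=\int_Xkf\,\d\mm\ge\frac r2-Cr^2,\qquad
\int\sfd\,\d\pi=\int_Xku\,\d\mm\le\frac r2+Cr^2 .
\]
So $f(y)-f(x)\ge(1-Cr)\sfd(x,y)>0$ on a set of positive $\pi$-measure. On this set $\langle v,\dot\gamma_{xy}(0)\rangle\ge1-Cr$, which implies the third condition. On a subset of positive measure the second condition holds too, for some rational $c$ and $\delta>0$. We restrict $\pi$ to that subset.
\end{proof}

The last lemma contains the link between the two ends of a segment.

\begin{lemma}\label{lem:jac}
Let $u$ and $\pi$ be as in Lemma \ref{lem:pot}. For $\pi$-a.e.\ $(x,y)$ the following holds, with $\gamma:=\gamma_{xy}$ and $\ell:=\sfd(x,y)$. The operators $\Hess u(x)$ and $\Hess u(y)$ vanish on $\dot\gamma$, and for every Jacobi field $J$ normal to $\gamma$,
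\[
J'(0)=\Hess u(x)J(0)\quad\Longleftrightarrow\quad J'(\ell)=\Hess u(y)J(\ell).
\]
\end{lemma}

\begin{proof}
Let $E\subset X$ be the set where the sum of the densities of the two marginals of $\pi$ is positive, and put $V:=\nabla u$. By Lemma \ref{lem:first}, $V(x)=\dot\gamma(0)$ and $V(y)=\dot\gamma(\ell)$ for $\pi$-a.e.\ $(x,y)$. So $\Gamma(u)=1$ a.e.\ on $E$. By locality and \eqref{eq:leib}, $(\Hess u)V=0$ a.e.\ on $E$.

Define on all of $X$
\[
(L,W)(x):=G_{c-u(x)}\big(x,V(x)\big)\in\cH\times\cH .
\]
This map is admissible, by Lemma \ref{lem:second} and \eqref{eq:chain}. For $\pi$-a.e.\ $(x,y)$, with $s:=c-u(x)\in[\delta,\ell-\delta]$,
\begin{equation}\label{eq:label}
(L,W)(x)=(L,W)(y)=(\gamma(s),\dot\gamma(s)).
\end{equation}

\textbf{Step 1}. The direction $W$ is a Lipschitz function of the position $L$.

Extend $u$ to a $1$-Lipschitz function on $M$. Put $z:=\gamma(s)$ and $\xi:=g(\dot\gamma(s),\cdot)$. We have
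\[
u(y)-\sfd(\cdot,y)\le u\le u(x)+\sfd(x,\cdot),
\]
with equalities at $z$, and $z$ is at distance at least $\delta$ from $x$ and $y$. Hence
\[
|u(z+e)-u(z)-\xi(e)|\le C_\delta|e|^2\qquad\text{for }|e|\le4r .
\]
Let $(\tilde z,\tilde\xi)$ come from another pair. Use this estimate at $z$ with the increments $\tilde z-z$ and $\tilde z-z+e$, and at $\tilde z$ with the increment $e$. We get
\[
|(\xi-\tilde\xi)(e)|\le3C_\delta\big(|z-\tilde z|^2+|e|^2\big)\qquad\text{for }|e|\le2r,
\]
and so $|\xi-\tilde\xi|\le6C_\delta|z-\tilde z|$. By Kirszbraun's theorem, there is a Lipschitz map $P:\cH\to\cH$ with $W=P\circ L$ a.e.\ on $E$.

\textbf{Step 2}. A common derivative.

By \eqref{eq:label}, the two marginals of $\pi$ have the same image $\sigma$ under $L$. The map $P$ need not be differentiable $\sigma$-a.e., so we argue by approximation. By projecting and mollifying, choose $C^1$ maps $P_n\to P$ pointwise, with bounded Lipschitz constants. The matrix entries of $DP_n$ are uniformly bounded. By Mazur's lemma we may pass to convex combinations, and to a subsequence, so that all the entries converge $\sigma$-a.e. Then, for $\sigma$-a.e.\ $z$, $DP_n(z)$ converges in the weak operator topology to a bounded operator $\Theta(z)$.

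For each $\xi$, the functions $\langle\xi,P_n\circ L\rangle$ are bounded in $\V$ and converge pointwise. So they converge weakly in $\V$ to $\langle\xi,P\circ L\rangle$. Using \eqref{eq:chain}, dominated convergence on $E$, and locality, we obtain
\begin{equation}\label{eq:theta}
\d W=\Theta(L)\,\d L\qquad\text{a.e.\ on $E$.}
\end{equation}

\textbf{Step 3}. Conclusion.

Fix a pair $(x,y)$ such that the above identities hold at both points. Let $\cJ_x$ and $\cJ_y$ be the spaces of normal Jacobi fields defined by the two conditions in the statement.

Take $J\in\cJ_x$ and put $e:=J(0)$. Then $\d u(e)=0$. By \eqref{eq:chain} and Lemma \ref{lem:second}, $\d L(x)e$ and $\d W(x)e$ are the value and the coordinate derivative of $J$ at time $s$. Thus \eqref{eq:theta} gives
\begin{equation}\label{eq:graph}
J'(s)=\widetilde\Theta J(s),
\end{equation}
where $\widetilde\Theta$ is $\Theta(\gamma(s))$ plus the Christoffel term. By \eqref{eq:label}, the fields in $\cJ_y$ satisfy the same relation. Let $\cJ$ be the space of all normal Jacobi fields which satisfy \eqref{eq:graph}.

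Since $\widetilde\Theta$ is bounded, the map $J\mapsto J(s)$ is injective on $\cJ$, and it sends $\cJ_x$ onto a closed subspace of $\dot\gamma(s)^\perp$. Let $\zeta\in\dot\gamma(s)^\perp$ be orthogonal to that subspace, and let $I$ be the Jacobi field with $I(s)=0$ and $I'(s)=\zeta$. For every $J\in\cJ_x$, the constant $g(I',J)-g(I,J')$ is zero. Evaluate it at time $0$. Since $\Hess u(x)$ is symmetric, we find $I\in\cJ_x$, and then $\zeta=0$ by \eqref{eq:graph}.

So $\cJ_x$ is mapped onto $\dot\gamma(s)^\perp$, and injectivity gives $\cJ_x=\cJ$. In the same way $\cJ_y=\cJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $|v|=1$. Choose a pair $(x,y)$ which satisfies \eqref{eq:rays} and Lemma \ref{lem:jac}, and such that $\Hess u(x)$ and $\Hess u(y)$ are Hilbert-Schmidt. This is possible by \eqref{eq:HS}, because the marginals of $\pi$ are absolutely continuous.

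Identify the normal spaces along $\gamma$ by parallel transport. Let $S$ and $T$ be the operator solutions of the Jacobi equation with $S(0)=T'(0)={\rm Id}$ and $S'(0)=T(0)=0$. Lemma \ref{lem:jac} says that
\[
S'(\ell)+T'(\ell)\Hess u(x)=\Hess u(y)\big(S(\ell)+T(\ell)\Hess u(x)\big).
\]
It follows that
\begin{equation}\label{eq:key}
S'(\ell)=-\int_0^\ell R_{\dot\gamma(t)}S(t)\,\d t\quad\text{is a Hilbert-Schmidt operator.}
\end{equation}
In operator norm we have $\|\ell^{-1}S'(\ell)+R_{\dot\gamma(0)}\|\le C\ell\le Cr$. In the chart, \eqref{eq:rays} gives $\|R_{\dot\gamma(0)}-R_v\|\le C\sqrt r$. Thus $R_v$ is within distance $C\sqrt r$ of a compact operator. Since $r$ can be taken arbitrarily small, $R_v$ is compact.

If $\nabla R=0$, then $R_{\dot\gamma(t)}$ is a constant operator $R_0$, and $S'(\ell)=-\ell R_0F(\ell^2R_0)$ with $F(z)=\sin\sqrt z/\sqrt z$. The last factor is invertible when $r$ is small. So $R_0$ is Hilbert-Schmidt by \eqref{eq:key}.
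\end{proof}

\section{Finite dimensionality and Gaussian isoperimetry for $K=0$}
We first apply Theorem \ref{thm:main} to the model spaces.

\begin{corollary}\label{cor:forms}
Let $M$ be the unit sphere of $\ell^2$ or the separable infinite-dimensional real hyperbolic space. Let $\mm$ be a probability measure on $M$ such that $(\supp\mm,\sfd,\mm)$ is an $\RCD(K,\infty)$-space for some $K\in\R$. Then $\supp\mm$ lies in a finite-dimensional totally geodesic submanifold.
\end{corollary}

\begin{proof}
Let $X$ be the intersection of $\supp\mm$ with a small closed ball centred at one of its points, with negligible boundary. In a projective chart geodesics are segments, so $X$ is a convex set. Its closed affine hull defines a totally geodesic submanifold $N$ in which $X$ is full. The Jacobi operator of a unit vector $v$ of $N$ is $\pm{\rm Id}$ on $v^\perp$. By Theorem \ref{thm:main}, $\dim N<\infty$.

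A nonempty relatively open subset of a convex set has the same affine hull as the whole set. Since $\supp\mm$ is connected, $N$ does not depend on the ball.
\end{proof}

So a Hilbert cube drawn in the Klein model of hyperbolic space is the support of no $\RCD(K,\infty)$ measure, although the flat cube with its product measure is an $\RCD(0,\infty)$-space. The theorem also excludes fully supported measures on the symmetric space of positive invertible operators of the form identity plus Hilbert-Schmidt. There $R_vw=-\frac14[v,[v,w]]$, and for a rank-one projection $v$ the eigenvalue $-\frac14$ has infinite multiplicity.

Compactness cannot be improved to finite rank. Consider the $\ell^2$-product of countably many pointed hyperbolic planes, with the weight $e^{-j^2\sfd^2(o,\cdot)}$ on the $j$-th factor. It is an $\RCD(0,\infty)$-space by tensorization and stability \cite{AGS}. The nonzero eigenvalues of $R_v$ are the numbers $-|v_j|^2$ with $v_j\ne0$.

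We close with a quantitative form of Corollary \ref{cor:forms}. Let $\cI$ be the Gaussian isoperimetric profile and $\mathcal P$ the perimeter, both as in \cite{AM}. The inequality $\mathcal P(E)\ge\sqrt K\,\cI(\mm(E))$ gives no information for $K=0$.

\begin{theorem}\label{thm:iso}
Let $(M,g)$ be a geodesically convex manifold of dimension $n\ge2$, with $\Ric=\kappa(n-1)g$ and $\kappa=\pm1$. Let $\mm=e^{-\phi}{\rm vol}$ be a probability measure, with $\phi$ smooth and $\Ric+\nabla^2\phi\ge0$. Then every Borel set $E$ satisfies
\begin{equation}\label{eq:iso}
\mathcal P(E)\ge\frac{(n-1)^{1/4}}{14}\,\cI(\mm(E)).
\end{equation}
For both signs of $\kappa$, the order $n^{1/4}$ is optimal.
\end{theorem}

\begin{proof}
\textbf{Step 1}. Reduction to needles.

Let $0<\mm(E)<1$. We apply \cite[Theorem 1.2]{Kla} to the volume measure and the function $(\chi_E-\mm(E))e^{-\phi}$. The first moment required there is finite: $M$ is bounded if $\kappa=1$, and $\phi$ is uniformly convex if $\kappa=-1$.

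That theorem disintegrates the volume into measures $e^{y(t)}\d t$ on minimizing geodesics. On each of them the function has integral zero, $y$ is smooth, and $w:=y'/(n-1)$ satisfies $w'\le-\kappa-w^2$. Thus $\mm$ is an average of probability measures $e^{-\Psi}\d t$, each of which gives $E$ the mass $\mm(E)$. Here $\Psi=\phi-y$ up to a constant, so
\[
q:=\frac{\Psi''}{n-1}\ge-\kappa-w'\ge w^2 .
\]
In particular $w'\le-1$ if $\kappa=1$, and $w'\ge1-q$ if $\kappa=-1$.

Consider a subinterval of length $\ell:=(n-1)^{-1/4}$. If $\int q\le\ell/6$ on it, then $|w(s+2\ell/3)-w(s)|\ge\ell/2$ for every $s$ in its first third. This gives $\int q\ge\int w^2\ge\ell^3/24$. The same bound is obvious if $\int q>\ell/6$. Taking $\ell$ as the unit of length, we conclude that $\Psi$ is convex and that
\begin{equation}\label{eq:incr}
\Psi'(t+1)-\Psi'(t)\ge\tfrac1{24}
\end{equation}
whenever both points lie in the needle.

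\textbf{Step 2}. The one-dimensional estimate.

Put the median at $0$. Let $a(t)$ be the mass of $(t,\infty)$, and set $h:=e^{-\Psi}/a$. By convexity, $h$ is nondecreasing, $h\ge\Psi'$, and $h(0)\ge|\Psi'(0)|$. Apply \eqref{eq:incr} on a side of $0$ on which $\Psi$ does not decrease away from $0$. It gives
\[
\frac1{h(0)}\le\int_0^\infty e^{-(s-1)_+^2/48}\,\d s=1+\sqrt{12\pi}<7.2 .
\]
For $t\ge0$ we have $h(t)\ge\Psi'(t)\ge(t-1)/24-h(t)$, so $t\le1+48h(t)$. Therefore
\[
\log\frac1{a(t)}\le\log2+t\,h(t)\le92\,h(t)^2 .
\]
Since $\cI(a)\le a\sqrt{2\log(1/a)}$, we get $e^{-\Psi(t)}\ge\cI(a(t))/14$. The case $t\le0$ is symmetric.

Half-lines are isoperimetric for log-concave measures on the line \cite{Bob}. Restoring the unit of length and using Fatou's lemma, we obtain \eqref{eq:iso} for the lower Minkowski content. The coarea inequality, applied to Lipschitz approximations of $\chi_E$, gives it for the perimeter.

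\textbf{Step 3}. Optimality.

Use the projective chart $x=(x_1,x')$ centred at a point $o$ of the space form of curvature $\kappa$. Let $M:=\{|x_1|<\frac12,\ |x'|<\varepsilon\}$, which is convex, and let $\phi:=-\kappa(n-1)\sfd^2(o,\cdot)/2$ up to a constant. Hessian comparison gives $\Ric+\nabla^2\phi\ge0$.

The set $\{x_1<0\}$ has measure $\frac12$. As $\varepsilon\downarrow0$, its perimeter tends to $\big(\int_{-t_0}^{t_0}\theta^{n-1}\,\d t\big)^{-1}$, where $t_0>0$ does not depend on $n$ and
\[
\theta(t)=e^{t^2/2}\cos t\quad\text{if }\kappa=1,\qquad\theta(t)=e^{-t^2/2}\cosh t\quad\text{if }\kappa=-1 .
\]
In both cases $\log\theta(t)=-t^4/12+O(t^6)$. Hence the limit is $O(n^{1/4})$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).
\bibitem{AM} L. Ambrosio, A. Mondino, \emph{Gaussian-type isoperimetric inequalities in $\RCD(K,\infty)$ probability spaces for positive $K$}, arXiv:1605.02852.
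\bibitem{Ary} S. Aryan, \emph{Spectral obstructions to contracting transport maps on curved spaces}, arXiv:2605.24705.
\bibitem{BL} D. Bakry, M. Ledoux, \emph{L\'evy-Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. 123 (1996).
\bibitem{Bob} S. Bobkov, \emph{Extremal properties of half-spaces for log-concave distributions}, Ann. Probab. 24 (1996).
\bibitem{BK} V. Bogachev, A. Kolesnikov, \emph{Sobolev regularity for the Monge-Amp\`ere equation in the Wiener space}, Kyoto J. Math. 53 (2013).
\bibitem{BS} H. Brezis, G. Stampacchia, \emph{Sur la r\'egularit\'e de la solution d'in\'equations elliptiques}, Bull. Soc. Math. France 96 (1968).
\bibitem{CFM} L. Caffarelli, M. Feldman, R. McCann, \emph{Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs}, J. Amer. Math. Soc. 15 (2002).
\bibitem{Cho} O. Chodosh, \emph{A lack of Ricci bounds for the entropic measure on Wasserstein space over the interval}, J. Funct. Anal. 262 (2012).
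\bibitem{DG} B. Driver, M. Gordina, \emph{Heat kernel analysis on infinite-dimensional Heisenberg groups}, J. Funct. Anal. 255 (2008).
\bibitem{DL} B. Driver, T. Lohrenz, \emph{Logarithmic Sobolev inequalities for pinned loop groups}, J. Funct. Anal. 140 (1996).
\bibitem{DM} W. Dudarov, D. Mikulincer, \emph{Geometric obstructions to Lipschitz transport between weighted Hessian ${\rm CD}(\kappa,\infty)$ manifolds}, arXiv:2606.11085.
\bibitem{Gig} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018).
\bibitem{Gor} M. Gordina, \emph{Hilbert-Schmidt groups as infinite-dimensional Lie groups and their Riemannian geometry}, J. Funct. Anal. 227 (2005).
\bibitem{Han} B.-X. Han, \emph{Characterizations of monotonicity of vector fields on metric measure spaces}, Calc. Var. Partial Differential Equations 57 (2018).
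\bibitem{Ket} C. Ketterer, \emph{Obata's rigidity theorem for metric measure spaces}, Anal. Geom. Metr. Spaces 3 (2015).
\bibitem{Kla} B. Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. 249 (2017).
\bibitem{Kli} W. Klingenberg, \emph{Riemannian Geometry}, 2nd ed., de Gruyter, 1995.
\bibitem{LWWXZ} C. Lu, G. Wang, G. Wang, C. Xia, X. Zhang, \emph{L\'evy-Gromov isoperimetric inequalities for clusters}, arXiv:2612.38858.
\bibitem{Raj} T. Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. 263 (2012).
\bibitem{Sav} G. Savar\'e, \emph{Self-improvement of the Bakry-\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).
\end{thebibliography}
\end{document}
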